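\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\va{|0\rangle}
\newcommand\cW{\mathcal W}
\newcommand\cU{\mathcal U}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The generalized Wall conjecture for vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We disprove the generalized Wall conjecture of Kac, M\"oseneder Frajria, Papi and Xu: a finite embedding $A\subset B$ of simple vertex operator algebras can have exponentially many maximal intermediate algebras in terms of $\dim\End_A(B)$. We then prove the conjecture for orbifolds, by showing that a subgroup with $r$ double cosets in a finite group lies in $O(r^{3/2})$ maximal subgroups.
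\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $B$ be a vertex operator algebra and $A$ a vertex subalgebra with the same conformal vector. We call the embedding $A\subset B$ \emph{finite} if $B$ is a direct sum of finitely many irreducible $A$-modules. An \emph{intermediate algebra} is a vertex subalgebra $W$ with $A\subseteq W\subseteq B$. It is \emph{maximal} if it is maximal among those different from $B$, and \emph{minimal} if it is minimal among those different from $A$. Kac, M\"oseneder Frajria, Papi and Xu \cite{KMPX} determined the simple intermediate algebras for the maximal conformal embeddings in Lie algebras of classical type. Behind their work lies a general prediction.

\vskip5pt\noindent
{\bf Generalized Wall conjecture} \cite[Conjecture 1.2]{KMPX}. {\it There is a constant $C$ such that every finite embedding $A\subset B$ has fewer than $C(\dim\End_A(B))^{3/2}$ maximal intermediate algebras, and fewer than $C(\dim\End_A(B))^{3/2}$ minimal ones.}
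\vskip5pt

Here $B$ should be taken simple, since the square-zero extension of a simple $A$ by $A\oplus A$ is a trivial counterexample. Our first result, proved as Theorem \ref{lattice} below, shows that the conjecture is false for simple algebras too, and that no other exponent repairs it.

\begin{theorem}\label{main1}
For every even $k\ge2$ there is a finite embedding $A\subset B$ of simple self-dual vertex operator algebras of CFT type and central charge $1$ such that $\dim\End_A(B)=2k+1$ and there are exactly $2^k$ maximal intermediate algebras.
\end{theorem}

We describe all the intermediate algebras: they form the face lattice of the $k$-dimensional cross-polytope.

The conjecture was modelled on orbifolds, that is, on the embeddings $D^G\subset D^H$, where $D$ is a simple vertex operator algebra and $H\le G$ are finite groups of automorphisms of $D$. For these the assertion on maximal algebras is easy. The assertion on minimal algebras is a statement about finite groups, and it is singled out in \cite{KMPX} as open when $H$ is not normal. Our second result (Theorem \ref{groups} and Corollary \ref{orb}) settles it.

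\begin{theorem}\label{main2}
There is an absolute constant $C$ such that any subgroup $H$ of a finite group $G$ lies in fewer than $C\,|H\backslash G/H|^{3/2}$ maximal subgroups of $G$. Consequently, the generalized Wall conjecture holds for all orbifolds.
\end{theorem}

For $H=1$ this is the theorem of Liebeck, Pyber and Shalev \cite{LPS}. Guralnick and Xu \cite{GX} proved the bound $|H\backslash G/H|$ for solvable $G$. For arbitrary $G$, Lucchini, Moscatiello and Spiga \cite{LMS} obtained $O(|G:H|^{3/2})$; note that the index is not bounded by any function of the number of double cosets. Bounds in terms of the number of double cosets follow from general results on subfactors \cite{BDLR}, \cite{AGP}, but we know of no earlier polynomial one. Like \cite{LPS} and \cite{LMS}, our proof uses the classification of finite simple groups.

We should also say what is not proved. The assertion on minimal intermediate algebras remains open for general finite embeddings. The algebras in Theorem \ref{main1} are not $C_2$-cofinite, and the algebras strictly between $A$ and $B$ are not simple. In the rational setting, intermediate algebras are described by the subhypergroups of a finite hypergroup (see \cite{Bi}, \cite{GR} and references therein), and the maximal ones can be counted as for groups. Theorem \ref{main1} shows that finite decomposition alone does not yield such a Galois theory.

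The main tool for Theorem \ref{main1} is integration in the sense of Harman and Snowden \cite{HS}, whose theory extends Deligne's interpolation \cite{De}. We use a measure that combines the Euler characteristic on the line, which underlies the Delannoy category \cite{HSS}, with a tree structure of the kind studied in \cite{NS}. That the functions on the line have non-simple subalgebras in this setting was observed by Harman and Snowden \cite{HS2}. Vertex algebras have been built from Deligne categories before; see for instance \cite{Z}. We prove directly everything we need from these theories. The main tool for Theorem \ref{main2} is a generation theorem of Guralnick and Kantor \cite{GK}, which often lets us recover a maximal subgroup from a single double coset.

Section \ref{line} explains the idea of the counterexample in the case of the line. Section \ref{integration} constructs the integral, and Section \ref{va} the algebras $A$ and $B$. In Section \ref{deco} we decompose $B$ and prove Theorem \ref{main1}. Sections \ref{cosets} and \ref{orbifolds} are independent of the preceding ones and contain the proof of Theorem \ref{main2}.

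\subsubsection*{Notational conventions}
Vertex algebras are over $\C$, with notation as in \cite{K}. A vertex operator algebra $V$ is of CFT type if $V=\bigoplus_{n\ge0}V_n$ and $V_0=\C\va$. For subspaces $U,W$ we let $U\cdot W$ be the span of all $u_{(n)}w$ with $u\in U$, $w\in W$, $n\in\Z$. Constants implied by $O(\cdot)$ are absolute.

\section{The case of the line}\label{line}
This section is an outline and is not used in the proofs.

Integrate step functions on $\R$ against the Euler characteristic. A point has measure $1$ and an open interval has measure $-1$, so a closed half-line has measure $0$. Attach a free boson $a_x$ to each $x\in\R$ and consider the states
\begin{equation}\label{states}
\int f(o,x_1,\dots,x_m)\,a_{x_1}(-n_1)\cdots a_{x_m}(-n_m)\va\,dx_1\cdots dx_m,
\end{equation}
where $o$ is a base point and $f$ depends only on the relative order of its arguments. They span a vertex algebra $B$, and those with $f$ independent of $o$ span a subalgebra $A$. One finds $B=A\oplus L_+\oplus L_-$, where $L_+$ and $L_-$ are generated by the indicator functions of $o\ge x$ and of $o\le x$. Two half-lines pointing in the same direction are nested, so $A\oplus L_+$ and $A\oplus L_-$ are subalgebras.

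If $\R$ is replaced by $\R^k$ with its lexicographic structure, there are $2k+1$ summands, and choosing a direction for each coordinate gives $2^k$ subalgebras. These are not maximal, because one may allow both directions in every coordinate but the last. We remove this defect by repeating the block of $k$ coordinates along a dense order. Each coordinate is then preceded by copies of all the others, and two opposite directions generate everything.

\section{Integration on a lexicographic power}\label{integration}
Fix an even integer $k\ge2$. Let $\chi$ be the Euler characteristic of semialgebraic sets \cite[Chapter 4]{vdD}. It is additive, multiplicative, invariant under semialgebraic bijections, and equal to $(-1)^d$ on an open $d$-cell. In particular
\begin{equation}\label{punctured}
\chi(\R^k\setminus\{\text{point}\})=0.
\end{equation}

\subsection{Types}
Let $\Omega$ be the set of finitely supported functions $x:\R\to\R^k$. Write $x(t,c)$ for the $c$-th coordinate of $x(t)$, and order the \emph{positions} $(t,c)$ lexicographically. If $x\ne y$ and $(t,c)$ is the first position at which they differ, set
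$$\ell(x,y)=t,\qquad \kappa(x,y)=\begin{cases}c&\text{if }x(t,c)<y(t,c),\\-c&\text{if }x(t,c)>y(t,c).\end{cases}$$
Set $\kappa(x,x)=0$. The relation $\kappa(x,y)\ge0$ is a total order on $\Omega$.

For $\mathbf x=(x_1,\dots,x_m)\in\Omega^m$, let $\Lambda(\mathbf x)$ be the set of the numbers $\ell(x_i,x_j)$ with $x_i\ne x_j$. The \emph{type} of $\mathbf x$ consists of the values $\kappa(x_i,x_j)$ together with the relative order, ties included, of the $\ell(x_i,x_j)$. For each $m$ there are finitely many types. Let $F(m)$ be the algebra of functions $\Omega^m\to\C$ that depend only on the type. Then
$$F(0)=F(1)=\C,\qquad \dim F(2)=2k+1.$$
Let $n_{\mathbf x}(t,c)$ be the number of distinct restrictions of $x_1,\dots,x_m$ to the positions $\le(t,c)$, and set
$$w(\mathbf x)=\prod_{t\in\Lambda(\mathbf x)}(-1)^{1+n_{\mathbf x}(t,1)+\dots+n_{\mathbf x}(t,k)}.$$
This sign depends only on the type, and it is unchanged if entries are permuted or repeated.

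\subsection{The integral}
Let $m\ge1$ and $\mathbf x\in\Omega^m$. To $z\in\Omega\setminus\{x_1,\dots,x_m\}$ we attach its \emph{exit} $(t,I,y)$, where
$$t=\max_i\ell(x_i,z),\qquad I=\{i\mid\ell(x_i,z)=t\},\qquad y=z(t).$$
The exit of $x_i$ is $x_i$ itself. A triple $(t,I,y)$ occurs exactly when $I$ is a class of the relation ``$x_i$ and $x_j$ agree on $(-\infty,t)$'' and $y\ne x_i(t)$ for all $i\in I$. Thus the set $E(\mathbf x)$ of exits is semialgebraic. The type of $(\mathbf x,z)$ depends only on the exit of $z$. Call \emph{cell} the set of exits giving rise to one type.

\begin{lemma}\label{cells}
The set of types of the tuples $(\mathbf x,z)$, $z\in\Omega$, depends only on the type of $\mathbf x$. The cell containing the exit of $z$ has Euler characteristic $w(\mathbf x,z)/w(\mathbf x)$.
\end{lemma}
\begin{proof}
Each $x_i$ forms a cell, for which the formula is clear. Let $z$ have exit $(t,I,y)$. Let $c\le k$ be the largest index such that $y$ agrees with some $x_i(t)$, $i\in I$, in its first $c-1$ coordinates, and let $I'$ be the set of these $i$. The type of $(\mathbf x,z)$ is equivalent to the type of $\mathbf x$ together with the following data:
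\begin{enumerate}
\item the point of $\Lambda(\mathbf x)$, or the component of $\R\setminus\Lambda(\mathbf x)$, in which $t$ lies;
\item $I$, $c$ and $I'$;
\item the component of $\R\setminus\{x_i(t,c)\mid i\in I'\}$ containing $y_c$, counted from the left.
\end{enumerate}
The possible data depend only on the type of $\mathbf x$, which proves the first claim. For given data and given $t$, the vector $y$ ranges over an open cell of dimension $k-c+1$. So the Euler characteristic is $(-1)^{k-c+1}$ if $t\in\Lambda(\mathbf x)$, and $-(-1)^{k-c+1}$ otherwise.

On the other hand $\Lambda(\mathbf x,z)=\Lambda(\mathbf x)\cup\{t\}$, and $n_{(\mathbf x,z)}-n_{\mathbf x}$ equals $1$ at the positions $\ge(t,c)$ and $0$ at the others. As $k$ is even, the factors of $w$ indexed by $t'\ne t$ do not change. If $t\in\Lambda(\mathbf x)$, the factor indexed by $t$ is multiplied by $(-1)^{k-c+1}$. If $t\notin\Lambda(\mathbf x)$, the $k$ numbers $n_{\mathbf x}(t,c')$ are equal, so the new factor is $-(-1)^{k-c+1}$.
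\end{proof}

For $m\ge0$ and $f\in F(m+1)$ define
$$\int f(\mathbf x,z)\,dz=\sum_z f(\mathbf x,z)\frac{w(\mathbf x,z)}{w(\mathbf x)},$$
where the sum contains one $z$ for each type of $(\mathbf x,z)$. By Lemma \ref{cells} the result lies in $F(m)$, and for $m\ge1$ it is the integral of $f$ over $E(\mathbf x)$ against $\chi$. Let $\delta\in F(2)$ be the indicator function of the diagonal.

\begin{prop}\label{rules}\
\begin{enumerate}
\item Integration is $F(m)$-linear and commutes with permuting and identifying the variables $x_i$. Moreover $\int\delta(x_i,z)f(\mathbf x,z)\,dz=f(\mathbf x,x_i)$.
\item Iterated integrals do not depend on the order of integration.
\item If $f$ does not depend on $x_m$, its integral is the same whether or not $x_m$ is counted among the variables. In particular $\int dz=1$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) is immediate. In either order, $\iint f(\mathbf x,z,z')\,dz\,dz'$ is the sum of $f(\mathbf x,z,z')w(\mathbf x,z,z')/w(\mathbf x)$ over the types extending that of $\mathbf x$. This gives (2).

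For $m=1$, part (3) says that $\chi(E(x_1))=1$, which follows from \eqref{punctured}. Let $m\ge2$ and $\mathbf x'=(x_1,\dots,x_{m-1})$. We may assume that $x_m$ is not an entry of $\mathbf x'$; let $e_0=(t_0,I_0,y_0)\in E(\mathbf x')$ be its exit. The exit of $z$ relative to $\mathbf x$ determines its exit relative to $\mathbf x'$. The resulting semialgebraic map $E(\mathbf x)\to E(\mathbf x')$ is bijective over the complement of $e_0$. The fibre over $e_0$ is
\begin{equation}\label{cone}
\{x_m\}\sqcup\{(t,\{m\},y)\mid t>t_0,\ y\ne x_m(t)\},
\end{equation}
which has Euler characteristic $1$ by \eqref{punctured}. Hence every cell of $E(\mathbf x')$ has the same Euler characteristic as its preimage.
\end{proof}

We use these rules from now on without comment.

\subsection{Kernels}
For $f\in F(a+b)$ and $g\in F(b+c)$ set
$$(f\circ g)(\mathbf x,\mathbf z)=\int f(\mathbf x,\mathbf y)g(\mathbf y,\mathbf z)\,d\mathbf y.$$
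This composition is associative. In particular $R=F(2)$ is an associative algebra with unit $\delta$. For $a\in R$ let $\tr a$ be the value of $a$ on the diagonal.

\begin{lemma}\label{semisimple}\
\begin{enumerate}
\item The pairing $\tr(f\circ g)$ between $F(1+m)$ and $F(m+1)$ is nondegenerate. For $m=1$ it is symmetric.
\item The algebra $R$ is semisimple.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\tr(f\circ g)=\sum w(o,\mathbf x)f(o,\mathbf x)g(\mathbf x,o)$, summed over the types of $(o,\mathbf x)$. This proves (1).

For (2) we use a congruence argument, as in \cite{HS}. Let $a\in R$ be nilpotent and integer valued. For every large prime $p$,
$$0=\tr(a^{\circ p})=\sum w(\mathbf x)\,a(x_1,x_2)a(x_2,x_3)\cdots a(x_p,x_1),$$
summed over the types of $p$-tuples. Cyclic permutations act on the types and preserve the summand. In a fixed type all the $\kappa(x_i,x_{i+1})$, $i\in\Z/p\Z$, are equal. They must vanish, because $\kappa$ defines a total order. Hence $(\tr a)^p\equiv0\pmod p$ for all large $p$, and $\tr a=0$.

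The indicator functions of the types form a basis of $R$ with integer structure constants, so the radical of $R$ is spanned by integer valued elements. If $a$ is such an element, then $\tr(a\circ b)=0$ for every integer valued $b\in R$. By (1), $a=0$.
\end{proof}

\section{The vertex algebras $A$ and $B$}\label{va}
\subsection{Free bosons indexed by $\Omega$}
We now give a meaning to \eqref{states}. Let $B$ be the vector space spanned by symbols $[f;\mathbf n]$, where $m\ge0$, $f=f(o,x_1,\dots,x_m)\in F(1+m)$ and $\mathbf n\in\Z_{>0}^m$. The symbol is required to be linear in $f$ and invariant under simultaneous permutations of the $x_i$ and the $n_i$. We call $n_i$ the \emph{label} of $x_i$, and give $[f;\mathbf n]$ the weight $\sum n_i$. The weight spaces $B_N$ are finite-dimensional, and $B_0$ is spanned by $\va=[1;\emptyset]$. Let $A$ be the span of the symbols with $f$ independent of $o$.

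For $g=g(o,y_1,\dots,y_q)\in F(1+q)$ and $\mathbf s\in(\Z\setminus\{0\})^q$ define an operator on $B$ by
\begin{equation}\label{monomial}
g\langle\mathbf s\rangle[f;\mathbf n]=\Big(\prod_{s_i>0}s_i\Big)\sum_\iota[(gf)_\iota;\mathbf n_\iota].
\end{equation}
Here $\iota$ runs over the injections $\{i\mid s_i>0\}\to\{1,\dots,m\}$ with $n_{\iota(i)}=s_i$. The function $(gf)_\iota$ is obtained from $g(o,\mathbf y)f(o,\mathbf x)$ by \emph{contracting} each pair $y_i,x_{\iota(i)}$, that is, by identifying the two variables and integrating. The remaining $x_j$ keep their labels, and the remaining $y_i$ receive the labels $-s_i$. Finally set
\begin{equation}\label{field}
Y([g;\mathbf n],z)=\sum_{\mathbf s}\Big(\prod_i\binom{-s_i-1}{n_i-1}z^{-s_i-n_i}\Big)g\langle\mathbf s\rangle .
\end{equation}
Only finitely many $g\langle\mathbf s\rangle$ with $\sum s_i$ fixed are nonzero on a given weight space, so the coefficients of \eqref{field} are well defined.

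\begin{prop}\label{voa}
$B$ is a vertex operator algebra of CFT type and central charge $1$, with conformal vector $\omega=\frac12[\delta(x_1,x_2);1,1]$, and $\omega_{(2)}B_1=0$. The subspace $A$ is a vertex subalgebra containing $\omega$.
\end{prop}
\begin{proof}
Replace $F(1+m)$ by $(\C^d)^{\otimes m}$, products of functions by tensor products, and contraction by the usual contraction of tensors. Then \eqref{monomial} and \eqref{field} become the formulas defining the Heisenberg vertex algebra of rank $d$ \cite[\S3.5, \S4.7]{K}.

Expand the difference of the two sides of a Borcherds identity for three symbols with coefficients $f,g,h$. We get a finite linear combination of terms, each obtained from $fgh$ by contracting a set of disjoint pairs of variables and labelling the remaining variables. By Proposition \ref{rules}, a term depends only on the pairs and the labels. The numerical coefficients are the same for $B$ as for the Heisenberg algebra, and they do not depend on $d$.

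For large $d$, the terms for the Heisenberg algebra are linearly independent as functions of $f,g,h$. To see this, take $f,g,h$ to be tensor products of linearly independent vectors with an arbitrary Gram matrix. Hence all the numerical coefficients vanish, and the identity holds in $B$. The vacuum axioms follow in the same way, and \eqref{field} is a field because the weights are bounded below.

By \eqref{monomial}, $\omega_{(1)}$ acts on $B_N$ as $N$, and $\omega_{(0)}[f;\mathbf n]=\sum_jn_j[f;n_1,\dots,n_j+1,\dots,n_m]$, which is the translation operator. Also $\omega_{(2)}B_1=0$, $\omega_{(2)}\omega=0$ and $\omega_{(3)}\omega=\frac12(\int dx)\va=\frac12\va$. Thus $\omega$ is a conformal vector of central charge $1$. The last claim follows from Proposition \ref{rules}(3).
\end{proof}

\subsection{Submodules}
\begin{defi}
A \emph{system} is a sequence of subspaces $\cW(m)\subset F(1+m)$, $m\ge0$, such that $f\circ K\in\cW(m')$ whenever $f\in\cW(m)$ and $K\in F(m+m')$.
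\end{defi}

Using kernels built from $\delta$, one sees that a system is stable under permuting, adding, identifying and integrating variables $x_i$, and under multiplication by $F(m)$.

\begin{prop}\label{dictionary}\
\begin{enumerate}
\item The map $\cW\mapsto W=\operatorname{span}\{[f;\mathbf n]\mid f\in\cW\}$ is an inclusion preserving bijection from systems to $A$-submodules of $B$.
\item If $U,W$ correspond to $\cU,\cW$, then $U\cdot W$ corresponds to the system generated by the products $f(o,\mathbf x)g(o,\mathbf y)$ with $f\in\cU$, $g\in\cW$.
\item The action $a[f;\mathbf n]=[a\circ f;\mathbf n]$ identifies $R$ with $\End_A(B)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $K\in F(q)$, regarded as a function independent of $o$. By \eqref{monomial}, the span attached to a system is stable under every $K\langle\mathbf s\rangle$, so it is an $A$-submodule. The system is recovered from it as
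\begin{equation}\label{recover}
\cW(m)=\{f\mid[f;1,2,\dots,m]\in W\}.
\end{equation}

Conversely, let $W$ be an $A$-submodule. It is graded, since $\omega\in A$. As $\mathbf n$ varies, the products $\prod_i\binom{-s_i-1}{n_i-1}$ span all polynomials in $\mathbf s$. Therefore, for every polynomial $P$ and every $d\in\Z$, the operator $\sum_{s_1+\dots+s_q=d}P(\mathbf s)K\langle\mathbf s\rangle$ is a linear combination of modes of $A$. On $B_N$ only finitely many $\mathbf s$ contribute, and $P$ can be chosen to isolate any one of them. So $W$ is stable under every $K\langle\mathbf s\rangle$.

Write $v\in W\cap B_N$ as $\sum_{\mathbf n}[f_{\mathbf n};\mathbf n]$, where $\mathbf n$ runs over the partitions of $N$ and $f_{\mathbf n}$ is symmetric in variables with equal labels. Let $\mathbf n$ have $m$ parts, and let $\mathbf n'\in\Z_{>0}^{m'}$ and $K\in F(m+m')$. By \eqref{monomial}, $K\langle\mathbf n,-\mathbf n'\rangle v$ is a positive multiple of $[f_{\mathbf n}\circ K;\mathbf n']$, so the latter lies in $W$. Applying this to $v=[f;1,\dots,m]$ shows that \eqref{recover} defines a system whose span is contained in $W$. Applying it to an arbitrary $v$, with $K$ the identity kernel and $\mathbf n'=(1,\dots,m)$, shows that every $f_{\mathbf n}$ belongs to this system. Hence the span is $W$.

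(2) The space $U\cdot W$ is an $A$-submodule by the commutator formula. By \eqref{monomial}, its system is contained in the one generated by the products. Conversely, $[f;\mathbf n]_{(-1)}[g;\mathbf n']$ equals $[fg;\mathbf n,\mathbf n']$ plus symbols with fewer variables. Choosing all the labels distinct, we see from the proof of (1) that $fg$ belongs to the system of $U\cdot W$.

(3) The action of $R$ commutes with the operators $K\langle\mathbf s\rangle$, hence with $A$. Since $f=\delta\circ f$, the vector $[\delta;1]$ generates $B$ as an $A$-module. An endomorphism sends it to an element of $B_1$, that is, to $[a;1]$ for a unique $a\in R$. It therefore coincides with the action of $a$.
\end{proof}

From now on we say that a function belongs to a submodule if it belongs to the corresponding system.

\begin{cor}\label{finite}
The embedding $A\subset B$ is finite, and $B$ is simple.
\end{cor}
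\begin{proof}
By Lemma \ref{semisimple}(2), $B$ is a finite direct sum of modules $pB$, where $p\in R$ is an idempotent with $p\circ R\circ p=\C p$. Let $f=p\circ f$ be nonzero, and choose $g$ with $\tr(f\circ g)\ne0$. Then $f\circ g\circ p\in\C p$ has trace $\tr(p\circ f\circ g)\ne0$. So the system generated by $f$ contains $p$, hence every $p\circ f'$. Thus $pB$ is irreducible.

If $f\ne0$ belongs to an ideal of $B$, then by Proposition \ref{dictionary}(2) so does the constant $\int f(o,\mathbf x)g(\mathbf x,o)\,d\mathbf x=\tr(f\circ g)$, for every $g$. Hence the ideal contains $\va$.
\end{proof}

\section{Intermediate vertex subalgebras of $(B,A)$}\label{deco}
\subsection{The decomposition formula}
Let $\Delta=\{\pm1,\dots,\pm k\}$. For $\alpha=\pm c$ with $1\le c\le k$, $x\in\Omega$ and $t\in\R$, define the \emph{half-ball}
$$H_\alpha(x,t)=\{o\in\Omega\mid o\text{ agrees with $x$ before }(t,c),\ \pm(o(t,c)-x(t,c))\ge0\}.$$
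Let $h_\alpha(o,x,y)$ be $1$ if $x\ne y$ and $o\in H_\alpha(x,\ell(x,y))$, and $0$ otherwise. Then $h_\alpha\in F(3)$. Let $b_c=h_ch_{-c}\in F(3)$. For $x\ne y$, this is the indicator function of the set of those $o$ that agree with $x$ up to and including the position $(\ell(x,y),c)$.

\begin{lemma}\label{halfballs}\
\begin{enumerate}
\item If $x\ne y$, then $\int h_\alpha(o,x,y)\,do=0$ and $\int b_c(o,x,y)\,do=(-1)^c$.
\item If $\alpha\ne-\beta$, there are $u,u'\in F(4)$, functions of $x,y,x',y'$, such that
$$h_\alpha(o,x,y)h_\beta(o,x',y')=u\,h_\alpha(o,x,y)+u'\,h_\beta(o,x',y').$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $t=\ell(x,y)$. Each of the two sets consists of the $o$ that agree with $x$ on $(-\infty,t)$ and have $o(t)$ in a certain set $Z\subset\R^k$. Consider their exits relative to $(x,y)$. A point of $Z$ other than $x(t),y(t)$ gives one exit. Each of $x(t),y(t)$, if it lies in $Z$, gives a set of exits of the form \eqref{cone}, of Euler characteristic $1$. So the integral is $\chi(Z)$. In the first case $Z\cong[0,\infty)\times\R^{k-c}$, and in the second $Z\cong\R^{k-c}$.

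(2) We claim that $H_\alpha(x,t)$ and $H_\beta(x',t')$ are nested or disjoint. If $(t,|\alpha|)<(t',|\beta|)$, membership in the first set depends only on coordinates which are constant on the second, and the claim follows. The opposite inequality is symmetric. If the two positions coincide, then $\alpha=\beta$, and the claim holds because half-lines with the same direction are nested. By Lemma \ref{cells}, which alternative occurs depends only on the type of $(x,y,x',y')$.
\end{proof}

For $\alpha\in\Delta$, let $L_\alpha$ be the $A$-submodule whose system is generated by $h_\alpha$, and put $L_0=A$. By Lemma \ref{halfballs}(2) and Proposition \ref{dictionary}(2),
\begin{equation}\label{fusion}
L_\alpha\cdot L_\beta\subset L_\alpha+L_\beta\qquad(\alpha,\beta\in\Delta,\ \alpha\ne-\beta).
\end{equation}
Call two submodules \emph{orthogonal} if $\int f(o,\mathbf x)g(o,\mathbf y)\,do=0$ for all $f$ in the first and all $g$ in the second. By Lemma \ref{halfballs}(1), every function in $L_\alpha$, $\alpha\in\Delta$, has integral zero in $o$, whereas $b_c$ and $1$ do not. Together with \eqref{fusion} this gives, for $\alpha,\beta\in\Delta\cup\{0\}$,
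\begin{equation}\label{orth}
L_\alpha\text{ is orthogonal to }L_\beta\iff\alpha\ne-\beta.
\end{equation}

\begin{prop}\label{decomposition}
We have $B=A\oplus\bigoplus_{\alpha\in\Delta}L_\alpha$, and the summands are irreducible and pairwise non-isomorphic $A$-modules.
\end{prop}
\begin{proof}
By Corollary \ref{finite} and \eqref{orth}, each $L_\alpha$, $\alpha\in\Delta\cup\{0\}$, contains an irreducible submodule $L'_\alpha$ which is not orthogonal to $L_{-\alpha}$. The sum of the other $L'_\beta$ is orthogonal to $L_{-\alpha}$, so it does not contain $L'_\alpha$. Hence the sum of all the $L'_\alpha$ is direct.

Let $m_i$ be the multiplicities of the irreducible constituents of $B$. We have just shown that $\sum m_i\ge2k+1$, while $\sum m_i^2=\dim R=2k+1$. So $B=\bigoplus L'_\alpha$ is multiplicity free, and every submodule is a sum of some of the $L'_\beta$. By \eqref{orth}, $L_\alpha$ contains no $L'_\beta$ with $\beta\ne\alpha$. Thus $L_\alpha=L'_\alpha$.
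\end{proof}

\subsection{The lattice of intermediate algebras}
For $\Sigma\subset\Delta$ set $W_\Sigma=A\oplus\bigoplus_{\alpha\in\Sigma}L_\alpha$.

\begin{theorem}\label{lattice}
The embedding $A\subset B$ is a finite embedding of simple self-dual vertex operator algebras of CFT type and central charge $1$, with $\dim\End_A(B)=2k+1$. The intermediate algebras other than $B$ are the $W_\Sigma$ with $\Sigma\cap(-\Sigma)=\emptyset$. In particular, exactly $2^k$ of them are maximal.
\end{theorem}
\begin{proof}
By Corollary \ref{finite} and Proposition \ref{decomposition}, the embedding is finite and both algebras are simple. Since $\omega_{(2)}B_1=0$, both carry a nonzero invariant bilinear form by Li's criterion \cite{Li}, and by simplicity it is nondegenerate. The rest of the first sentence is contained in Propositions \ref{voa} and \ref{dictionary}(3).

By Proposition \ref{decomposition}, every intermediate algebra has the form $W_\Sigma$. If $\Sigma\cap(-\Sigma)=\emptyset$, then $W_\Sigma$ is a subalgebra by \eqref{fusion}.

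Suppose that $W_\Sigma$ is a subalgebra and that $c,-c\in\Sigma$. Then $b_c$ belongs to $W_\Sigma$ by Proposition \ref{dictionary}(2). Let $\beta\in\Delta$, and choose $x,y,y'$ with $\ell(x,y')<\ell(x,y)$. Every $o$ with $b_c(o,x,y)=1$ agrees with $x$ on $(-\infty,\ell(x,y')]$, so it lies in $H_{-\beta}(x,\ell(x,y'))$. Therefore
$$\int b_c(o,x,y)h_{-\beta}(o,x,y')\,do=\int b_c(o,x,y)\,do\ne0.$$
Thus $W_\Sigma$ is not orthogonal to $L_{-\beta}$, and \eqref{orth} forces $\beta\in\Sigma$. Hence $W_\Sigma=B$.

The maximal intermediate algebras therefore correspond to the sets $\Sigma$ containing exactly one of $c,-c$ for each $c$.
\end{proof}

\begin{rem}
A multiplicity free embedding with $n$ summands has at most $2^{n-1}$ intermediate algebras. So the number $2^{(n-1)/2}$ obtained above is optimal for such embeddings, up to the constant in the exponent.
\end{rem}

\begin{rem}
If $\Sigma\ne\emptyset$ and $\Sigma\cap(-\Sigma)=\emptyset$, then $\bigoplus_{\alpha\in\Sigma}L_\alpha$ is a nonzero proper ideal of $W_\Sigma$. Note also that $\dim A_{m(m+1)/2}\ge\dim F(m)\ge m!$. A strongly finitely generated algebra of CFT type has $\dim V_N\le e^{c\sqrt N}$ for some $c$. So $A$ and $B$ are not strongly finitely generated, and in particular not $C_2$-cofinite.
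\end{rem}

\section{Maximal subgroups and double cosets}\label{cosets}
All groups from now on are finite. For $H\le G$ set $r(G,H)=|H\backslash G/H|$. If $N$ is normal in $G$, then $r(HN,H)$ is the number of double cosets of $H$ that meet $N$. Recall that
\begin{equation}\label{rank}
r(G,H)=\sum_\psi m_\psi^2,
\end{equation}
where $\psi$ runs over the irreducible complex representations of $G$ and $m_\psi=\dim\psi^H$.

\subsection{Results on simple groups}
Let $X$ be an almost simple group with socle $T$. Besides the descriptions of maximal subgroups recalled in the proofs, we use the following facts.
\begin{enumerate}
\item[(F1)] For every $1\ne x\in X$ there is $g\in T$ with $T\le\langle x,g\rangle$ \cite{GK}. (Apply the result of \cite{GK} to $\langle x\rangle T$, and multiply the second generator by a power of $x$.)
\item[(F2)] If $V$ is a finite faithful irreducible $X$-module, then $|H^1(X,V)|\le|V|^{1/2}$ \cite{GH}.
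\item[(F3)] $X$ has $O((\log|X|)^3)$ conjugacy classes of maximal subgroups \cite{GLT}.
\item[(F4)] $\Out T$ is solvable, of order $O(\log|T|)$.\end{enumerate}
Let $e(T)$ be the number of orbits of $\Aut T$ on $T$. By Burnside's theorem $T$ has elements of at least four different orders, so $e(T)\ge4$. We also have
\begin{equation}\label{out}
|\Out T|=O(e(T)^{1/10}).
\end{equation}
This is clear for alternating and sporadic groups. If $T$ is of Lie type, its simply connected version has $q^l$ semisimple classes, where $l$ is the rank of the algebraic group and $q\ge\sqrt2$ is the usual parameter. Its centre has order at most $l+1$, and $|\Out T|=O(l\log q)$. Since $e(T)\ge q^l/((l+1)|\Out T|)$, we get \eqref{out}.

\subsection{Three lemmas on double cosets}
\begin{lemma}\label{oneclass}
At most $r(G,H)$ members of a conjugacy class of subgroups of $G$ contain $H$.
\end{lemma}
\begin{proof}
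If $M$ and $M^g$ both contain $H$, then $M^{hgh'}=M^g$ for all $h,h'\in H$.
\end{proof}

\begin{lemma}\label{cores}
Let $K$ run over the distinct cores of the maximal subgroups of $G$ containing $H$. Then $\sum_Kr(G/K,HK/K)\le2\,r(G,H)$.
\end{lemma}
\begin{proof}
By \eqref{rank}, it is enough to show that the representations with kernel exactly $K$ contribute at least half of $r(G/K,HK/K)$. So we may assume that $H\le M$, where $M$ is maximal and core-free.

If $N$ is a minimal normal subgroup of $G$, then $G=MN$, so every coset of $N$ meets every double coset of $M$. Hence
$$r(G,H)\ge r(G,M)\,r(G,HN).$$
The unfaithful representations contribute at most $\sum_Nr(G,HN)$. The primitive group $G$ has one or two minimal normal subgroups. In the first case we conclude because $r(G,M)\ge2$. In the second, both are nonabelian and regular on $G/M$. Then $r(G,M)$ is the number of orbits of $M$ acting on $N$ by conjugation, which is at least $4$.
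\end{proof}

Suppose that $P=P_1\times\dots\times P_k$ is a normal subgroup of $G$, where the $P_i$ have trivial centre and are permuted by $G$. Regard $P_i$ as a subgroup of $X_i=N_G(P_i)/C_G(P_i)$. For any $M\le G$, let $M_i$ denote the image of $N_M(P_i)$ in $X_i$. Put $s_i=r(H_iP_i,H_i)$.

\begin{lemma}\label{product}
Let $i$ run over representatives of the orbits of $H$ on the factors, and let $k_i$ be the length of the orbit of $P_i$. Then
$$r(G,H)\ge\prod_i\binom{k_i+s_i-1}{k_i}\ge\prod_is_i.$$
\end{lemma}
\begin{proof}
Let $\mathcal D_j$ be the set of double cosets of $H_j$ that meet $P_j$. The group $H$ acts by conjugation on $\bigsqcup_j\mathcal D_j$, and $N_H(P_j)$ fixes $\mathcal D_j$ pointwise. So there are $s_i$ orbits lying over the orbit of $P_i$.

To $n=(n_1,\dots,n_k)\in P$ attach the multiset of the $H$-orbits of the $H_jn_jH_j$. The number of multisets obtained is the product of binomial coefficients in the statement. If $n'=hnh'\in P$ with $h,h'\in H$, then $u=hh'\in H\cap P$ and $n'=(hnh^{-1})u$. The component $u_j$ is the image of $u$ in $X_j$, so it lies in $H_j$. Hence $n$ and $n'$ give the same multiset.
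\end{proof}

\subsection{Almost simple groups}
\begin{prop}\label{almost}
Let $X$ be almost simple with socle $T$, let $H\le X$, and put $s=r(HT,H)$. Apart from $O(s)$ exceptions, the core-free maximal subgroups of $X$ containing $H$ lie in $O(s^{1/2})$ conjugacy classes.
\end{prop}
\begin{proof}
If $s\ge|T|^{1/10}$, or if $|T|$ is bounded, the claim follows from (F3) and (F4). Otherwise put $H_0=H\cap T$. From
$$s\ge|HT|/|H|^2\ge|T|/(|H_0|^2|\Out T|)$$
and (F4), we may assume that
\begin{equation}\label{large}
|H_0|>|T|^{2/5}.
\end{equation}
Let $M\ge H$ be a core-free maximal subgroup and $M_0=M\cap T$. For $g\in T$, the group $H(g)=\langle H,g\rangle\cap T$ depends only on $HgH$, so there are at most $s$ such groups.

\smallskip
\emph{Step 1: $M_0$ is almost simple.} Let $S$ be the socle of $M_0$. Since $H_0\ne1$, (F1) gives $g\in S$ with $S\le H(g)\le M_0$. Then $S$ is the socle of $H(g)$, and $M=N_X(S)$. So there are at most $s$ such $M$, and we discard them.

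\smallskip
\emph{Step 2: $T$ is of Lie type and of bounded rank.} The maximal subgroups for which $M_0$ is not almost simple are known. For the exceptional groups see \cite[Theorem 8]{LS} and the references there, and for the classical groups see \cite{As}, \cite[Chapters 3, 4]{KL} and \cite{Kl}. In bounded rank these lists contain boundedly many conjugacy classes. (A subfield subgroup has $M_0$ almost simple unless the subfield has bounded order.)

\smallskip
In the remaining steps we use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that every member $M$ of a family of overgroups of $H$ contains an element $g_M\in T$ lying in at most $c$ members of the family. Then the family has at most $cs$ members.
\end{itemize}
Indeed, the fibres of the map $M\mapsto Hg_MH$ have at most $c$ elements.

\smallskip
\emph{Step 3: $T=A_n$, with $n$ large.} A primitive $M$ has order less than $4^n$ \cite{PS}, which contradicts \eqref{large}. An intransitive $M$ is the stabilizer of a subset. It contains an even permutation with at most three cycles, fixed points included, and this permutation lies in at most three intransitive maximal subgroups. By $(*)$, there are at most $3s$ such $M$.

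An imprimitive $M$ is the stabilizer of a partition $\pi$ into $b$ blocks of equal size at least $2$, and $b$ determines its class. Choose one point in each block and permute these points by $\sigma\in S_b$. The block sizes of the join of $\pi$ and $\sigma\pi$ determine the cycle type of $\sigma$. So $r(X,M)$ is at least the number of partitions of $b$. As $s\ge r(X,M)$, we get $b=O(s^{1/2})$.

\smallskip
\emph{Step 4: $T$ is classical, with natural module $V$ of large dimension $n$.} By Aschbacher's theorem \cite{As}, \cite{KL}, either $M_0$ is almost simple or $M$ belongs to one of the geometric classes $\mathcal C_1,\dots,\mathcal C_8$. We read off the following from \cite[Chapter 4]{KL}. In $\mathcal C_5$ and $\mathcal C_8$ the group $M_0$ is almost simple. The stabilizers of a decomposition into two summands in $\mathcal C_2$, and of a quadratic field extension in $\mathcal C_3$, form boundedly many classes. All other members of $\mathcal C_2,\mathcal C_3,\mathcal C_4,\mathcal C_6,\mathcal C_7$ have $|M_0|\le|T|^{1/3+o(1)}$ as $n\to\infty$, uniformly in the field, so \eqref{large} excludes them.

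There remains $\mathcal C_1$. Here $M$ is the stabilizer of a subspace $U$ or, in the linear case, of a nested or complementary pair of subspaces of dimensions $d$ and $n-d$, with $d<n/2$. In the first case put $d=\min(\dim U,n-\dim U)$. Each value of $d$ gives boundedly many classes, so we may discard boundedly many values of $d$. In particular we assume $3\le d<n/2$.

Let $\mathbb F_Q$ be the field of scalars of $V$. For $a\ge3$, let $\zeta_a\in SL_a(Q)$ be multiplication by an element of $\mathbb F_{Q^a}$ of order $(Q^a-1)/(Q-1)$. This order exceeds $Q^{a/2}+1$. Hence $\zeta_a$ is irreducible, and no automorphism of $\mathbb F_{Q^a}$ inverts it.

(a) \emph{$T$ is linear.} Assume $n-2d\ge3$ and $n-2d\ne d$. Write $V=V_1\oplus V_2\oplus V_3$, with dimensions $d,n-2d,d$, so that the subspaces defining $M$ are sums of some $V_i$. Let $g\in M_0$ act on the summands as $\zeta_d,\zeta_{n-2d},\zeta_d^{-1}$. The summands are irreducible and pairwise non-isomorphic, so $g$ has only eight invariant subspaces. By $(*)$ there are $O(s)$ such $M$.

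(b) \emph{$T$ is not linear and $U$ is totally singular.} Let $\nu$ be the Witt index, and assume $\nu-d\ge3$ and $\nu-d\ne d$. Write
$$V=(U\oplus U')\perp(E\oplus E')\perp V_0,$$
where $U',E,E'$ are totally singular, $\dim E=\nu-d$, and $V_0$ has no nonzero singular vector. Let $g$ be the isometry that preserves the five summands and acts as $\zeta_d$ on $U$, as $\zeta_{\nu-d}$ on $E$, and trivially on $V_0$. It lies in a perfect group $SL(U)\times SL(E)$ of isometries, so it defines an element of $M_0$. The $g$-modules $U,U',E,E'$ are irreducible, nontrivial and pairwise non-isomorphic. So every $g$-invariant totally singular subspace is a sum of some of them, and $(*)$ applies again.

(c) \emph{$T$ is not linear and $U$ is nondegenerate.} Replacing $U$ by $U^\perp$ if necessary, assume $\dim U>n/2$. On the projective space of $U$, the group $M_0$ induces an almost simple group with irreducible socle, and the kernel has order at most $|T|^{1/4+o(1)}$. By \eqref{large}, $H_0$ is not contained in the kernel. By (F1), there is $g\in M_0$ such that $H(g)$ is irreducible on $U$. Then $U$ is the only minimal $H(g)$-invariant subspace of dimension greater than $n/2$. So there are at most $s$ such $M$.
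\end{proof}

\subsection{Groups with nonabelian socle}
\begin{prop}\label{nonabelian}
Suppose that $G$ has a nonabelian minimal normal subgroup and is not almost simple. Let $H\le G$ and $r=r(G,H)$. Then the core-free maximal subgroups containing $H$ lie in $O(r^{1/2})$ conjugacy classes.
\end{prop}
\begin{proof}
Let $N=T_1\times\dots\times T_k$ be a minimal normal subgroup, with $T_i\cong T$ nonabelian simple. A core-free maximal subgroup $M$ satisfies $G=MN$. By the O'Nan--Scott theorem \cite{AS}, \cite{LPSa}, it is of one of three kinds.
\begin{itemize}
\item[(P)] $k\ge2$, each $M_i$ is a core-free maximal subgroup of the almost simple group $X_i=N_G(T_i)/C_G(T_i)$, and $M\cap N=\prod_i(M_i\cap T_i)\ne1$.
\item[(D)] $M\cap N$ is a product of full diagonal subgroups, supported on the $b$ blocks of a $G$-invariant partition of the factors. The blocks have size $a\ge2$, and the stabilizer of a block acts primitively on it.
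\item[(C)] $M\cap N=1$, and $N_M(T_1)$ induces all inner automorphisms of $T_1$.
\end{itemize}
In the first two cases $M=N_G(M\cap N)$, and the $N$-class of $M\cap N$ is $G$-invariant.

\smallskip
\emph{Case} (P). Apply Lemma \ref{product} with $P=N$, and choose $i$ with $s_i$ minimal. Since $k\ge2$, we get $r\ge s_i^2/2$. The class of $M_i$ in $X_i=M_iT_i$ determines the $T_i$-class of $M_i\cap T_i$. By $G$-invariance it determines the $N$-class of $M\cap N$, hence the class of $M$. Since $M_i\ge H_i$, Proposition \ref{almost} leaves $O(s_i)=O(r^{1/2})$ classes.

\smallskip
\emph{Case} (D). The block containing $T_1$ is a minimal block, so the partition is determined by any second factor $T_j$ in this block. The group $M\cap N$ gives an isomorphism between any two factors in the same block, and its $N$-class is determined by these isomorphisms up to inner automorphisms. By primitivity, the $G$-translates of the pair $\{T_1,T_j\}$ form a connected graph on each block. So, by $G$-invariance, the $N$-class is determined by the isomorphism $T_1\to T_j$ up to inner automorphisms. Thus there are at most $k|\Out T|$ classes.

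Suppose that one such $M$ contains $H$, so that $r\ge r(G,M)$. Identify $G/M$ with $(T^a/\operatorname{diag}T)^b$. The group $M$ acts by permuting the blocks, permuting the coordinates within blocks, and applying one automorphism of $T$ in each block. To the coset of $(t_1,\dots,t_a)$ attach two invariants: the partition of $a$ given by the multiplicities of the entries, and the set of $\Aut T$-orbits of the elements $t_it_j^{-1}$. Let $\rho$ be the number of values taken by this pair.

The tuples $(t,1,\dots,1)$ show that $\rho\ge4$ and $\rho\ge e(T)/2$. Since $|T|\ge60$, all partitions of $a$ into at most $60$ parts occur, whence $a=O(\rho^{1/59})$. The multiset of the values on the $b$ blocks is $M$-invariant, so
$$r\ge\binom{b+\rho-1}{b}\ge\max(\rho,\,b^3/6).$$
By \eqref{out}, $k|\Out T|=ab\,|\Out T|=O(r^{1/59+1/3+1/10})=O(r^{1/2})$.

\smallskip
\emph{Case} (C). Fix one such $M\ge H$ and put $Q=N_M(T_1)$. By the nonabelian Shapiro lemma (see \cite{AS}), the classes of complements to $N$ correspond to the homomorphisms $\varphi:Q\to\Aut T$ lifting the given map $Q\to\Out T$, taken up to inner automorphisms. Those of kind (C) map $Q_0=\ker(Q\to\Out T)$ onto the group of inner automorphisms.

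Such a $\varphi$ is determined by its restriction to $Q_0$, because $\varphi(q)\varphi(x)\varphi(q)^{-1}=\varphi(qxq^{-1})$. So each kernel accounts for at most $|\Out T|$ classes. The number of kernels is at most the number of composition factors of $Q_0$ isomorphic to $T$. As $M$ is core-free, $C_M(N)=1$, and $Q_0$ embeds in $\Aut T\wr S_k$. By (F4), there are at most $k+\log_2k!$ such factors.

On the other hand, $r(G,M)$ is the number of orbits of $M$ on $N$, so
$$r\ge\binom{k+e(T)-1}{k}\ge\max(e(T),\,k^3/6).$$
By \eqref{out}, the number of classes is at most $(k+\log_2k!)|\Out T|=O(r^{1/2})$.
\end{proof}

\subsection{Affine groups}
\begin{prop}\label{affine}
Let $G=V\rtimes L$, where $V$ is a faithful irreducible $\mathbb F_pL$-module, and let $H\le L$. Then at most $r(G,H)^{3/2}$ complements to $V$ contain $H$.
\end{prop}
\begin{proof}
If $H^1(L,V)=0$, all complements are conjugate and Lemma \ref{oneclass} applies. Assume $H^1(L,V)\ne0$. We first recall the structure of $L$, due to Aschbacher and Scott \cite{AS}. It rests on the following remark.
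\begin{itemize}
\item[$(**)$] If $W$ is a module for $S\times C$, semisimple over $S$, with $W^S=W^C=0$, then $H^1(S\times C,W)=0$.
\end{itemize}
Indeed, this group embeds in $H^1(S,W)^C$. As a $C$-module, $H^1(S,W)$ is a direct sum of copies of the spaces $\Hom_S(E,W)$ with $E$ irreducible, and these have no nonzero $C$-fixed vector.

Let $N$ be a minimal normal subgroup of $L$. Then $V^N=0$, so $H^1(N,V)\ne0$. An abelian $N$ would have order prime to $p$, so $N=S_1\times\dots\times S_k$ with $S_i$ nonabelian simple. By $(**)$ and Clifford's theorem, exactly one $S_i$ acts nontrivially on each irreducible $N$-submodule of $V$. Thus $V=\bigoplus V_i$ with $V_i=[V,S_i]$. The group $Q_i=N_L(S_i)$ is irreducible on $V_i$, and $H^1(Q_i,V_i)\ne0$ by Shapiro's lemma. Restricting to the normal subgroup $S_i\times C_L(S_i)$ and using $(**)$ again, we find that $C_L(S_i)$ has a nonzero fixed vector in $V_i$. It therefore acts trivially, and the group $\bar Q_i$ induced by $Q_i$ on $V_i$ is almost simple with socle $S_i$.

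Put $P_i=V_iS_i$. Then $VN=P_1\times\dots\times P_k$ is as in Lemma \ref{product}, and $X_i=V_i\rtimes\bar Q_i$. Let $M\ge H$ be a complement to $V$. The group $S_i'=M\cap VS_i\cong S_i$ is perfect, so it lies in $P_i$, and $P_i=V_iS_i'$. The preceding paragraph applies to $M$ in place of $L$. It shows that $M_i$ is a complement to $V_i$ in $X_i$, almost simple with socle $S_i'$.

Since $M$ is maximal and core-free, $M=N_G(S_1'\cdots S_k')$. As $H\le M$, it follows that $M$ is determined by the $S_i'$, with $i$ running over representatives of the orbits of $H$ on the factors. We count the possibilities for each $S_i'$.

If $H_i\ne1$, then by (F1) there is $g\in S_i'$ such that $S_i'$ is the socle of $\langle H_i,g\rangle$. This leaves at most $s_i$ possibilities. If $H_i=1$, then $s_i=|P_i|\ge|V_i|$, and by (F2) the number of possible $M_i$ is at most $|V_i|\,|H^1(\bar Q_i,V_i)|\le s_i^{3/2}$. So there are at most $\prod_is_i^{3/2}$ possibilities for $M$, and Lemma \ref{product} completes the proof.
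\end{proof}

\section{Intermediate vertex subalgebras of $(D^H,D^G)$}\label{orbifolds}
\begin{theorem}\label{groups}
A subgroup $H$ of a finite group $G$ lies in $O(r(G,H)^{3/2})$ maximal subgroups of $G$.
\end{theorem}
\begin{proof}
Let $K$ be the core of a maximal subgroup containing $H$, and put $r_K=r(G/K,HK/K)$. The maximal subgroups with core $K$ that contain $H$ correspond to the core-free maximal subgroups of the primitive group $G/K$ that contain $HK/K$.

If $G/K$ has an abelian minimal normal subgroup, they are complements to it, and Proposition \ref{affine} bounds their number by $r_K^{3/2}$. Otherwise their number is $O(r_K^{3/2})$, by Lemma \ref{oneclass} combined with Proposition \ref{almost} or Proposition \ref{nonabelian}. Finally, by Lemma \ref{cores},
\[\sum_Kr_K^{3/2}\le\Big(\sum_Kr_K\Big)^{3/2}\le(2\,r(G,H))^{3/2}.\qedhere\]
\end{proof}

\begin{cor}\label{orb}
Let $D$ be a simple vertex operator algebra, and let $H\le G$ be finite subgroups of $\Aut D$. Then $D^G\subset D^H$ is a finite embedding. If $n=\dim\End_{D^G}(D^H)$, it has $O(n^{3/2})$ minimal and at most $n-1$ maximal intermediate algebras.
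\end{cor}
\begin{proof}
By \cite{DLM}, $D=\bigoplus_\psi\psi\otimes D_\psi$, where $\psi$ runs over all irreducible representations of $G$ and the $D_\psi$ are pairwise non-isomorphic irreducible $D^G$-modules. Hence $D^H=\bigoplus_\psi\psi^H\otimes D_\psi$, and $n=r(G,H)$ by \eqref{rank}.

By the Galois correspondence \cite{HMT}, $M\mapsto D^M$ is an order reversing bijection from the subgroups between $H$ and $G$ to the intermediate algebras. So Theorem \ref{groups} gives the bound for the minimal algebras. The maximal algebras correspond to the minimal overgroups of $H$. Each of these equals $\langle H,g\rangle$ for some $g\notin H$, and is therefore determined by one of the $n-1$ nontrivial double cosets.
\end{proof}

\end{document}
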